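\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Collinear self-affine sets]
{Collinear self-affine sets: Bandt's conjecture and the boundary of the connectedness locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M_n$ be the set of complex $\la$ for which the attractor of
$\{\la z+j\}_{j=0}^{n-1}$ is connected. We prove the generalized Bandt conjecture:
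for every $n\ge2$, the interior of $\M_n$ is dense in $\M_n\setminus\R$. We also show that
the open set condition holds at every non-real point of $\partial\M_n$, and that
$\partial\M_n$ has zero area.

The density of the interior extends to real $2\times2$ matrices, up to countably many
conjugacy classes. For $n\ge3$ it fails in every dimension greater than two.
\end{abstract}

\maketitle

\section{Interior of the connectedness locus}

Fix an integer $n\ge2$ and put $\D^*=\{\la\in\mathbb C : 0<|\la|<1\}$. For $\la\in\D^*$, the
iterated function system (IFS) $\{\la z+j\}_{j=0}^{n-1}$ has the attractor
\[
A_\la=\Bigl\{\sum_{k=0}^\infty a_k\la^k : a_k\in\{0,\dots,n-1\}\Bigr\}.
\]
The {\em connectedness locus} is $\M_n=\{\la\in\D^* : A_\la \text{ is connected}\}$. Its closure
and boundary are taken in $\D^*$. A polynomial or power series is called {\em admissible} if its
coefficients are integers of modulus at most $n-1$. We write $\B$ for the set of admissible series
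with constant term~$1$, and $\B^*$ for the set of those with non-zero constant term. Both sets are compact
under locally uniform convergence in the unit disc.

\begin{thm}\label{thm:main}
For every $n\ge2$, the set $\M_n\setminus\R$ lies in the closure of the interior of $\M_n$.
More precisely, the zeros in $\D^*\setminus\R$ of non-zero admissible polynomials are all interior
points of $\M_n$, and they are dense in $\M_n\setminus\R$.
\end{thm}

\begin{rmk}
The real axis has to be left out. The point $1/n$ belongs to $\M_n$, but it is not a limit of non-real
points of $\M_n$, by Corollary~\ref{cor:criterion} and Lemma~\ref{lem:jensen} with $k=2$.
\end{rmk}

The set $\M_2$ was introduced by Barnsley and Harrington \cite{BH}, and the density of its interior
away from the real axis was conjectured by Bandt \cite{Ba}. Solomyak and Xu \cite{SX} proved this near the
imaginary axis, and Calegari, Koch and Walker \cite{CKW} proved it in full. The analogue for digits at
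the vertices of a regular polygon is in \cite{BHu,HI}. For collinear digits and arbitrary $n$, the
statement is the generalized Bandt conjecture of Espigule, Juher and Salda\~na \cite{EJS}. They proved it
for $n\ge21$ by a covering argument, which was later pushed to $n\ge20$ \cite{EJ}. To our knowledge,
the cases $3\le n\le19$ were open, and the interiority of all non-real zeros is new even for $n=2$.

Our starting point is the method by which Hare and Sidorov \cite{HS}, following V.~Kleptsyn, find interior
points of self-affine sets. They write the set as a Minkowski sum of path connected sets, and use the fact that a
sum of $d$ paths in $\R^d$ covers whatever the boundary of the parameter cube encloses. Whether $A_\la$
is connected depends on $A_\la-A_\la$, which is a sum of two sets, and two summands are enough in the plane.
We need to know which points are covered, and we need this for {\em disconnected} attractors close to a
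connected one. The following version of \cite[Proposition~1.5]{HS} serves both purposes.

\begin{lemma}\label{lem:paths}
Let $K\subset\R^2$ be path connected, and let $L$ be a line with unit direction vector $e$. Let
$J\subset L$ be a closed segment of length $r>0$ which misses $K$. If $K$ meets both components of
$L\setminus J$, then $te\in K-K$ whenever $|t|\le r$.
\end{lemma}

\begin{proof}
Take coordinates in which $L$ is the horizontal axis and $e=(1,0)$. Choose a path in $K$ from the left
component of $L\setminus J$ to the right one. Stop it when it first reaches the right component, and start
it at its last earlier visit to $L$. This gives a path $\gamma:[0,1]\to K$ which meets $L$ only at its
endpoints, with $\gamma(1)-\gamma(0)=Re$ for some $R>r$. We may assume that $\gamma$ lies above $L$. Let
$\gamma(s_0)$ be a highest point of $\gamma$, and consider the sum of two paths
\[
F(s_1,s_2)=\gamma(s_2)-\gamma(s_1),\qquad (s_1,s_2)\in[0,s_0]\times[s_0,1].
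\]
The corners $(s_0,s_0)$ and $(0,1)$ are mapped to $0$ and $Re$. They divide the boundary of the rectangle
into two arcs. The arc formed by the sides $s_2=s_0$ and $s_1=0$ is mapped into the closed upper half-plane.
The arc formed by the sides $s_1=s_0$ and $s_2=1$ is mapped into the closed lower half-plane. Hence for
$0<t<R$ the image of the boundary either passes through $te$ or has winding number $\pm1$ about it.
In both cases $te$ is a value of $F$. Finally, $K-K$ is symmetric and contains $0$.
\end{proof}

We also use the universal chord theorem.

\begin{lemma}[Hopf \cite{Ho}]\label{lem:hopf}
If $K\subset\R^2$ is compact and connected and $y\in K-K$, then $y/j\in K-K$ for every integer $j\ge1$.
\end{lemma}

For later use we allow arbitrary linear parts. Let $M$ be an invertible linear map of the Euclidean plane
with $\|M\|<1$, and fix a vector $u\ne0$. Put $T_jy=My+ju$ for $0\le j\le n-1$, and let $A=A_M$ be the
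attractor. For a word $v=v_0\dots v_{N-1}$ put $T_v=T_{v_0}\circ\dots\circ T_{v_{N-1}}$. The sets $T_vA$ are
called {\em cylinders}. The set $A_M$ depends continuously on $M$ in the Hausdorff metric, and hence so does
\[
\delta(M)=\dist(T_0A,T_1A).
\]
The set $A_\la$ corresponds to multiplication by $\la$, with $u=1$. Comparing areas shows that $A$ is a null
set when $n|\det M|<1$.

For $n=2$, the next lemma is essentially the short hop lemma of \cite{CKW}.

\begin{lemma}\label{lem:K}
If $\delta(M)=0$, then $A$ is connected. If $\delta(M)>0$, then there is a connected open set $K=K_M\supset A$,
contained in the $\delta(M)$-neighbourhood of $A$, such that $T_0K,\dots,T_{n-1}K$ are pairwise disjoint
subsets of $K$. In this case
\begin{equation}\label{eq:avoid}
M^{-N}P(M)u\notin K-K
\end{equation}
for every $N\ge1$ and every non-zero admissible polynomial $P$ of degree less than $N$.
\end{lemma}

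\begin{proof}
Write $\delta=\delta(M)$. Let $\eta$ be the infimum of the $\eps>0$ such that any two points of $A$ are joined by
a finite chain in $A$ with steps of length at most $\eps$. Since $\dist(T_jA,T_{j+1}A)=\delta$ for all $j$, we have
$\eta\le\max(\delta,\|M\|\eta)$. Thus $\eta\le\delta$. This proves the first claim, and the argument is valid in any dimension.

Let $\delta>0$. Choose $\rho\in(\delta/2,\delta]$ with $\|M\|\rho\le\delta/2$, and let $K$ be the open
$\rho$-neighbourhood of $A$. It is connected because $2\rho>\eta$. The set $T_jK$ lies in the open
$\delta/2$-neighbourhood of $T_jA$. Therefore $T_jK\subset K$ and $T_0K\cap T_1K=\varnothing$, that is,
$u\notin MK-MK$. By Lemma~\ref{lem:hopf}, applied to paths in $MK$, we get $ju\notin MK-MK$ for all $j\ge1$.
So the sets $T_jK$ are pairwise disjoint.

It follows that $T_vK\cap T_wK=\varnothing$ for distinct words $v,w$ of length $N$. This is \eqref{eq:avoid}
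for $P(x)=\sum_k(v_k-w_k)x^k$, and every $P$ as in the statement has this form.
\end{proof}

The following consequence is known for similarities; see \cite{BH,EJS}.

\begin{cor}\label{cor:criterion}
The set $A_M$ is connected if and only if $\delta(M)=0$, that is, if and only if $f(M)u=0$ for some $f\in\B$.
It is connected whenever $n|\det M|>1$. In particular, $\M_n$ is closed in $\D^*$ and contains the
annulus $n^{-1/2}<|\la|<1$.
\end{cor}

\begin{proof}
If $\delta(M)>0$, then the sets $T_jA$ are pairwise disjoint, so $A$ is disconnected. Also, $K$ contains $n$
disjoint translates of $MK$, so $n|\det M|\le1$. The reformulation with $\B$ comes from subtracting the
expansions of a point of $T_1A$ and a point of $T_0A$.
\end{proof}

Now we apply Lemma~\ref{lem:paths} to the sets $K_M$. The use of non-convexity to force stable crossings goes back
to the traps of \cite{CKW}, and the relevance of a neighbourhood of $0$ in $A-A$ goes back to \cite{SX}. Intersections
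of a connected self-similar set with its small perturbations are exploited in \cite{BR}. Our aim is to
obtain stable crossings for {\em all} small translations at once.

\begin{prop}\label{prop:sector}
Let $A=A_M$ be connected and of zero area, and let $e$ be a unit vector. Suppose that there are two cylinders whose
convex hulls are disjoint and whose projections along $e$ have a common interior point. Then there is $r>0$ such that
\[
te'\in K_{M'}-K_{M'}
\]
whenever $|t|\le r$, $|e'|=1$, $|e'-e|<r$, $\|M'-M\|<r$ and $A_{M'}$ is disconnected.
\end{prop}

\begin{proof}
Let $T_vA$ and $T_wA$ be the two cylinders. By Fubini's theorem, there is a line $L$ parallel to $e$ such that
$L\cap A$ has zero length and each of the two cylinders has points strictly on both sides of $L$. Their convex hulls
meet $L$ in disjoint compact intervals. Choose $x\in L\setminus A$ between these intervals, and put
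$r_0=\frac12\dist(x,A)$.

Suppose that $M_i\to M$, that $e_i\to e$ are unit vectors, and that each $A_{M_i}$ is disconnected. Write
$K_i=K_{M_i}$, let $T^{(i)}_j$ be the corresponding maps, and let $L_i$ be the line through $x$ parallel to $e_i$.
Since $\delta(M_i)\to\delta(M)=0$, we have $K_i\to A$ and $T_v^{(i)}K_i\to T_vA$ in the Hausdorff distance.
For large $i$, the connected set $T_v^{(i)}K_i\subset K_i$ has points on both sides of $L_i$, so it meets $L_i$.
Every limit point of these intersections lies in $T_vA\cap L$. The same is true for $w$.

Hence for large $i$ the set $K_i$ meets $L_i$ on both sides of $x$, and it misses the disc of radius $r_0$ about $x$.
By Lemma~\ref{lem:paths}, $te_i\in K_i-K_i$ for $|t|\le r_0$. Since the sequences were arbitrary, the claim follows.
\end{proof}

For similarities, the hypothesis holds in every direction.

\begin{lemma}\label{lem:directions}
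Let $\la\in\M_n\setminus\R$ and $|e|=1$. Then $A_\la$ has two cylinders whose convex hulls are disjoint and whose
projections along $e$ have a common interior point.
\end{lemma}

\begin{proof}
The set $A=A_\la$ contains $0$, $1$ and $\la$, so it does not lie in a line. If $x\in A$ and $0<t\le\diam A$, then
the closed disc of radius $t$ about $x$ contains a cylinder of diameter at least $|\la|t$. Every orthogonal projection of this
cylinder is an interval of length at least $ct$, where $c>0$ depends only on $\la$ and $n$.

Bishop and Jones \cite[Theorem~1.1]{BJ} proved that a planar continuum has Hausdorff dimension greater than $1$ if it
is uniformly wiggly. This means that its intersection with every such disc has width at least a fixed multiple of the radius.
So $\dim_HA>1$. If $N(t)$ is the largest number of disjoint closed discs of radius $t$ centred in $A$, it follows
that $tN(t)$ is unbounded as $t\to0$. Choose a cylinder as above in each of these discs. Their projections along $e$
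lie in an interval of length $\diam A$, so two of them overlap as soon as $ctN(t)>\diam A$.
\end{proof}

\begin{prop}\label{prop:ineq}
Let $\la\in\M_n\setminus\R$. Below, $N$ runs over the positive integers and $P$ over the non-zero admissible polynomials
of degree less than $N$.
\begin{enumerate}
\item If $A_\la$ has zero area, then there is $r>0$ such that $|P(\mu)|>r|\mu|^N$ for all $N$, all $P$ and all
$\mu\in\D^*\setminus\M_n$ with $|\mu-\la|<r$.
\item If $\la\in\partial\M_n$, then there is $r>0$ such that $|P(\la)|\ge r|\la|^N$ for all $N$ and $P$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Combine Lemma~\ref{lem:directions}, Proposition~\ref{prop:sector} and the compactness of the unit circle. We get
$r>0$ such that $K_\mu-K_\mu$ contains the closed disc of radius $r$ about $0$ for every $\mu\notin\M_n$ with
$|\mu-\la|<r$. Now apply \eqref{eq:avoid}.

(2) If $A=A_\la$ has zero area, let $\mu\to\la$ in (1). Otherwise $n|\la|^2\ge1$, and so $n|\la|^2=1$ by
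Corollary~\ref{cor:criterion}. The areas of the $n^N$ cylinders of level $N$ then add up to the area of $A$, so any
two of them intersect in a null set. Thus $A\cap(A+\la^{-N}P(\la))$ is null. On the other hand, the area of
$A\cap(A+z)$ is continuous in $z$ and positive at $z=0$. Hence $\la^{-N}P(\la)$ stays away from $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\la\in\D^*\setminus\R$ be a zero of a non-zero admissible polynomial. Then $\la\in\M_n$, since otherwise
\eqref{eq:avoid} would give $0\notin K-K$. By Proposition~\ref{prop:ineq}(2), $\la\notin\partial\M_n$. So $\la$ is an
interior point.

By Corollary~\ref{cor:criterion}, an arbitrary point of $\M_n\setminus\R$ is a zero of some $f\in\B$. By Hurwitz's theorem it
is a limit of zeros of the partial sums of $f$, and these zeros are eventually non-real.
\end{proof}

\section{The boundary}

The boundary of the quadratic Mandelbrot set has Hausdorff dimension $2$ near each of its points \cite{Sh}. The sets $\M_n$ behave
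differently. Recall that an IFS satisfies the {\em open set condition} if its maps send some non-empty open set onto pairwise
disjoint subsets of itself.

\begin{thm}\label{thm:boundary}
Let $n\ge2$.
\begin{enumerate}
\item The IFS $\{\la z+j\}_{j=0}^{n-1}$ satisfies the open set condition for every $\la\in\partial\M_n\setminus\R$.
\item Let $E$ be a compact subset of $\{\la\in\partial\M_n\setminus\R : |\la|<n^{-1/2}\}$. There is $c>0$ such that
every disc of radius $t\le c$ centred in $E$ contains a disc of radius $ct$ lying in $\M_n$. Moreover, the upper box dimension of $E$
is less than $2$.
\item The set $\partial\M_n$ has zero area.
\end{enumerate}
\end{thm}

We need a bound of Beaucoup, Borwein, Boyd and Pinner \cite{BBBP}, whose short proof we include.

\begin{lemma}\label{lem:jensen}
If $z_1,\dots,z_k$ are zeros in the unit disc of some $F\in\B^*$, counted with multiplicity, then
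\[
|z_1\cdots z_k|\ge\Bigl(1+\frac1k\Bigr)^{-k/2}\bigl(1+k(n-1)^2\bigr)^{-1/2}.
\]
For $k=4$ the right-hand side is greater than $n^{-2}$.
\end{lemma}

\begin{proof}
Jensen's formula and Parseval's identity on the circle $|z|=R<1$ give
\[
|F(0)|\prod_{i=1}^k\frac R{|z_i|}\le\Bigl(|F(0)|^2+(n-1)^2\frac{R^2}{1-R^2}\Bigr)^{1/2}.
\]
Take $R^2=k/(k+1)$ and use $|F(0)|\ge1$. The last claim says that $\sqrt{1+4(n-1)^2}<0.64\,n^2$. This holds for $n=2$,
and for $n\ge3$ it follows from $2n-1<0.64\,n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
(1) By \cite{BG,Sc}, an IFS of similarities satisfies the open set condition if the identity is not in the closure of
$\{T_v^{-1}T_w : v\ne w\}$. For words of different lengths, the similarity ratio of $T_v^{-1}T_w$ is bounded away from $1$.
For distinct words of the same length, this map is a translation by a vector of length at least $r$, by
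Proposition~\ref{prop:ineq}(2).

(2) All constants below are uniform in $\la\in E$. The set $A_\la$ has zero area for $\la\in E$. By compactness, there is therefore a single
$r>0$ for which Proposition~\ref{prop:ineq}(1) holds at every $\la\in E$.

Let $\la\in E$ and choose $f\in\B$ with $f(\la)=0$. Then $f'(\la)\ne0$, since otherwise $\la,\la,\bar\la,\bar\la$ would be
four zeros with product less than $n^{-2}$. The set of such pairs $(f,\la)$ is compact, so $|f'(\la)|$ is bounded away from $0$.

Let $f_N$ be the sum of the terms of $f$ of degree less than $N$. Then $f_N(\la)=O(|\la|^N)$, and $|f_N'(\la)|$ is bounded away
from $0$ for large $N$. Also, $f_N'$ and $f_N''$ are uniformly bounded near $E$. By Rouch\'e's theorem, applied to $f_N$ and its linear part at $\la$,
for large $N$ the polynomial $f_N$ has a zero $\mu_N$ with $|\mu_N-\la|\le C|\la|^N$.

Let $c_1\in(0,1)$ and $|\mu-\mu_N|\le c_1|\la|^N$. Then $|f_N(\mu)|=O(c_1|\la|^N)$, while $|\mu/\la|^N\to1$ uniformly as $N\to\infty$.
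If $c_1$ is small enough, we get $|f_N(\mu)|\le r|\mu|^N$ for large $N$. So $\mu\in\M_n$ by Proposition~\ref{prop:ineq}(1).
The first claim follows on taking the least $N$ with $(C+1)|\la|^N\le t$.

For the second claim, fix a large odd integer $m$ and divide a small square into $m^2$ equal squares. Either the central one misses $E$,
or, by the first claim, one of them lies in the interior of $\M_n$. So at most $m^2-1$ of them meet $E$. Iterating, we see that the upper box
dimension of $E$ is at most $\log(m^2-1)/\log m<2$.

(3) By Corollary~\ref{cor:criterion}, $\partial\M_n$ is covered by the real axis, the circle $|\la|=n^{-1/2}$ and countably many sets $E$ as in (2).
\end{proof}

\section{Real eigenvalues}

Let $p$ be a monic real polynomial of degree $d$ with all its roots in $\D^*$. Let $M_p$ be multiplication by $x$ on $\R[x]/(p)$, which we
identify with $\R^d$ using the basis $1,x,\dots,x^{d-1}$, and let $u$ be the first basis vector. Any invertible matrix of spectral radius less than $1$, together with a
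cyclic vector, is conjugate to exactly one such pair. Denote by $\C_{n,d}$ the set of $p$ for which the attractor of
$\{M_py+ju\}_{j=0}^{n-1}$ is connected.

We say that $p$ {\em divides} a real power series $F$ converging in the unit disc if $F$ vanishes at the roots of $p$ with at least the same
multiplicities. This is equivalent to $F(M_p)u=0$.

For $n=d=2$ and real eigenvalues, the locus was studied by Solomyak \cite{So}. Rosler \cite{Ro} showed that its interior is dense away from the
diagonal, except possibly at isolated points. Our method gives a statement of this kind for all $n$, with Jordan blocks included.

\begin{thm}\label{thm:real}
For every $n\ge2$, all but at most countably many points of $\C_{n,2}$ lie in the closure of its interior. Any exceptional polynomial has two
distinct real algebraic roots.
\end{thm}

\begin{proof}
Let $p\in\C_{n,2}$. By Corollary~\ref{cor:criterion}, $p$ divides some $f=\sum_kb_kx^k\in\B$. If $|p(0)|\ge1/n$, then multiplying the roots by a number
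slightly greater than $1$ gives an interior point, by the same corollary. So assume that $|p(0)|<1/n$, in which case the attractor $A$ has zero area.

Fix a Euclidean norm in which $\|M_p\|<1$. If $w$ is a long word, then the cylinders $T_{0w}A$ and $T_{1w}A=T_{0w}A+u$ have disjoint convex hulls.
They have the same projection along $u$. This projection is a non-degenerate interval, because $A$ contains the non-collinear points $0,u,M_pu$.

Apply Proposition~\ref{prop:sector} with $e=u/|u|$. We get $\alpha>0$ and a neighbourhood $V$ of $\alpha u$ such that
$V\subset K_{M_q}-K_{M_q}$ for all $q\notin\C_{n,2}$ near $p$. By \eqref{eq:avoid}, a polynomial $q$ near $p$ belongs to $\C_{n,2}$ if
$M_q^{-N}P(M_q)u\in V$ for some non-zero admissible $P$ of degree less than $N$. This condition is open in $q$, and it holds if $q$ divides
\begin{equation}\label{eq:F}
F(x)=P(x)-\alpha x^N.
\end{equation}
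So it suffices to find divisors of polynomials \eqref{eq:F} arbitrarily close to $p$. If $P$ is the partial sum $f_N$, then $F\to f$ locally
uniformly as $N\to\infty$.

If $p$ has non-real roots, we are done by Hurwitz's theorem. If $p$ has a double root $\gamma$, then for large $N$ the polynomial $F$ has at least two zeros
near $\gamma$. These include either a conjugate pair or two real zeros, and again we are done.

Now let $p$ have distinct real roots $\gamma$ and $\kappa$. Since $|\gamma\kappa|^2<n^{-2}$, Lemma~\ref{lem:jensen} shows that one of them, say $\kappa$, is a simple
zero of $f$. If $f$ changes sign at $\gamma$, then both real zeros persist in $F$. Otherwise there is $\sigma\in\{\pm1\}$ with $\sigma f>0$ in a
punctured real neighbourhood of $\gamma$. Put $\sigma_k=\sigma\operatorname{sign}(\gamma^k)$.

Suppose that $f-\sigma_kx^k\in\B$ for infinitely many $k$. For such a $k$, take $P=f_N-\sigma_kx^k$, with $N>k$ so large that $\sigma F(\gamma)<0$.
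As $k\to\infty$, these $F$ converge to $f$. Hence they have real zeros tending to $\gamma$ and to $\kappa$, as required.

In the remaining case, $b_k=-(n-1)\sigma_k$ for all large $k$. Then $f$ is a non-zero rational function over $\mathbb Q$, so $\gamma$ and $\kappa$ are algebraic.
\end{proof}

\begin{rmk}
We have not been able to decide whether exceptional polynomials exist. For $n=2$ their absence is conjectured in \cite{Ro}.
\end{rmk}

\section{Higher dimensions}

In $\R^d$ the method of \cite{HS} needs $d$ summands, while $A-A$ provides only two. The next result shows that the conclusion itself breaks down.

\begin{thm}\label{thm:high}
Let $n\ge3$ and $d\ge3$, or let $n=2$ and $d\ge26$. Then there is an open set $\OO$ of monic real polynomials of degree $d$ such that
$\OO\cap\C_{n,d}$ is uncountable and has zero Lebesgue measure. In particular, uncountably many points of $\C_{n,d}$ lie outside the closure of its interior.
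\end{thm}

If $p$ divides a member of $\B$, then $p\in\C_{n,d}$, by the first paragraph of the proof of Lemma~\ref{lem:K}. Conversely, if $p\in\C_{n,d}$, then
two of the sets $T_jA$ meet, so $p$ divides a member of $\B^*$.

\begin{lemma}\label{lem:null}
Suppose that $p$ divides a member of $\B$ and that $|p(0)|<1/(2n-1)$. Suppose also that whenever $p$ divides $F\in\B^*$, the quotient $F/p$ vanishes at no root of $p$.
Then $p$ has a neighbourhood in which the divisors of members of $\B^*$ form a null set.
\end{lemma}

\begin{proof}
Let $\la_i$ be the distinct roots of $p$, and let $m_i$ be their multiplicities. The set of $F\in\B^*$ divisible by $p$ is compact. So we can choose disjoint closed discs
$D_i\subset\D^*$ of a common radius $\eps$ about the $\la_i$ such that no such $F$ has further zeros in them. Put $R_i=|\la_i|+\eps$. We take $\eps$ so small that
$(2n-1)\prod_iR_i^{m_i}<1$.

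By compactness again, there is $c>0$ with the following property. If $q$ is close enough to $p$ and divides $F\in\B^*$, then $|F|\ge c$ on every $\partial D_i$, and $F$ has exactly
$m_i$ zeros in $D_i$. These zeros are then the roots of $q$ in $D_i$, and their power sums are
\[
s_{ij}(q)=\frac1{2\pi\sqrt{-1}}\oint_{\partial D_i}z^j\,\frac{F'(z)}{F(z)}\,dz,\qquad 1\le j\le m_i.
\]
If two such series $F$ share their first $k$ coefficients, the corresponding values of $s_{ij}$ differ by $O(kR_i^k)$.

The $s_{ij}$ form a smooth coordinate system near $p$. Here a real $\la_i$ contributes $m_i$ real coordinates, and a conjugate pair contributes $m_i$ complex ones.
The set in question is therefore covered by at most $(2n-1)^k$ boxes, each of volume $O\bigl(k^{\deg p}\prod_iR_i^{m_ik}\bigr)$. The total volume tends to $0$ as $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:example}
There is a polynomial $p$ satisfying the hypotheses of Lemma~\ref{lem:null}, of degree $3$ if $n\ge3$, and of degree at most $26$ if $n=2$.
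\end{lemma}

\begin{proof}
First let $g=n-1\ge2$, and take
\[
f(x)=1-gx(1-x-x^2+x^3+x^4+x^5+\cdots)\in\B.
\]
Then
\[
Q(x):=(1-x)f(x)=1-x-gx\,h(x),\qquad h(x)=1-2x+2x^3.
\]
By Descartes' rule of signs, $Q(-y)=1+(g+1)y+2gy^2-2gy^4$ has exactly one positive root $y_0$, and this root is simple. The value of $Q(-y)$ at $y=7/6$ is positive.
At $y=1+\frac1{2g}\le\frac54$ it equals $1+(g+1)y-y^2(y+1)$, which is also positive. So $y_0$ exceeds both numbers. Let $p$ be the monic cubic formed by the other three roots of $Q$. Then
\[
|p(0)|=\frac1{2gy_0}<\min\Bigl(\frac1{2n-1},\frac3{7g}\Bigr).
\]

The polynomial $h$ is positive on $[0,\infty)$. For $0<x\le1/g$ we thus have $Q(x)\ge1-x-h(x)=x-2x^3>0$. For $x\ge0.7$ we have $h(x)\ge0.286$, so
$Q(x)\le0.3-1.4\cdot0.286<0$. Hence the real roots of $p$ lie in $(1/g,0.7)$. A non-real root $z$ satisfies $|z|^2<g|p(0)|<3/7$. So all roots of $p$ have modulus less than $0.7$, and $p$ divides $f$.

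If $F\in\B^*$ were divisible by $p$ and $F/p$ vanished at a root of $p$, then $F$ would have four zeros whose product has modulus less than $0.3/g$. But Lemma~\ref{lem:jensen} gives the lower
bound $0.64/\sqrt{1+4g^2}>0.31/g$.

Now let $n=2$, and put $\tau=(1+\sqrt5)/2$. The polynomial
\[
(1+x-x^2)(1+x^3-x^6)(1+x^9-x^{18})\in\B
\]
has $13$ zeros in the unit disc. Each has modulus at most $\tau^{-1/9}$, and their product has modulus $\tau^{-3}<1/3$. Consider the monic real polynomials which have exactly this set of roots and divide a
member of $\B$. Their degrees are at most $26$, by Lemma~\ref{lem:jensen} with $k=27$, since
\[
\tau^{-3-14/9}<0.112<0.114<e^{-1/2}\,28^{-1/2}.
\]
Let $p$ be one of them of the largest degree. As $\B^*=\B\cup(-\B)$, it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take $p$ from Lemma~\ref{lem:example}, let $\OO_0$ be an open neighbourhood given by Lemma~\ref{lem:null}, and let $f\in\B$ be divisible by $p$. By Hurwitz's theorem, every
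series in $\B$ sufficiently close to $f$ has a divisor in $\OO_0$.

A series in $\B$ whose coefficients are eventually $1$ tends to $+\infty$ as $x\uparrow1$. One whose coefficients are eventually $-1$ tends to $-\infty$. Replace a far tail of $f$ by alternating
blocks of $1$'s and $-1$'s of rapidly growing lengths. This gives $\tilde f\in\B$ which has a divisor $\tilde p\in\OO_0$ and changes sign infinitely often in $(0,1)$. Choose
$d-\deg p$ distinct points $x_j$ of sign change which are not roots of $\tilde p$, and put $q=\tilde p\prod_j(x-x_j)$. Then $q\in\C_{n,d}$.

The two factors $\tilde p$ and $\prod_j(x-x_j)$ are coprime. So on a small neighbourhood $\OO$ of $q$, factorization gives smooth product coordinates, with the first factor in $\OO_0$. For a member of
$\OO\cap\C_{n,d}$, this first factor divides a series in $\B^*$. By Lemma~\ref{lem:null} and Fubini's theorem, $\OO\cap\C_{n,d}$ is null.

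It remains to show that this set is uncountable. Fix a large $k$, and choose signs $\eps_i$ such that $\tilde f+\eps_ix^{ki}\in\B$ for every $i\ge1$. For a set $S$ of positive integers put
\[
f_S=\tilde f+\sum_{i\in S}\eps_ix^{ki}\in\B.
\]
If $k$ is large enough, then every $f_S$ has a divisor $q_S\in\OO$ whose roots satisfy $|z|^k<1/2$. This follows from Hurwitz's theorem and the persistence of sign changes. For $S\ne S'$, the series
$f_S-f_{S'}$ has no zero with $0<|z|^k<1/2$, because its first non-zero term dominates the rest. Hence the polynomials $q_S\in\OO\cap\C_{n,d}$ are pairwise distinct.
\end{proof}

\end{document}
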